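\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\states}{\mathsf{states}}
\DeclareMathOperator{\size}{\mathsf{size}}
\DeclareMathOperator{\amb}{\mathsf{amb}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\gc}{\mathit{gc}}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\Step}{\mathsf{step}}
\newcommand{\BP}{\textsf{BP-SETH}}
\newcommand{\hOV}{\textsf{multi-OVH}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Subsequences With Nondeterministic Gap Constraints:\\ Tight Complexity Bounds for Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
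\maketitle

\begin{abstract}
We study the problem of embedding a string $p$ into a string $w$ so that each gap belongs to a given regular language and has its length in a given interval. Day, Kosche, Manea and Schmid solved it in time $O(|w|\states(\gc)+\size(\gc))$ when the constraints $\gc$ are given by deterministic automata, and asked whether a similar bound holds for nondeterministic automata (NFAs) or regular expressions. We settle the case of NFAs. It can be solved in time $O(|w|\states(\gc)^{2+\epsilon}+\poly(\size(\gc)))$, and the exponent $2$ is optimal, even for one gap and two letters, unless satisfiability of branching programs can be decided exponentially faster than by exhaustive search. We also give bounds that are simultaneously tight in the length of $w$, the number of gaps, the size of the automata and the relative width of the intervals. The original rectangular bound extends to all unambiguous automata. For regular expressions we obtain time $O(|w|\size(\gc)^{\omega-1})$, where $\omega$ is an exponent for matrix multiplication.
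\end{abstract}

\section{Introduction}

An \emph{embedding} of a string $p$ into a string $w$ is a strictly increasing map $e$ from the positions of $p$ to those of $w$ with $w[e(i)]=p[i]$ for all $i$. Its $i$-th \emph{gap} is the factor of $w$ strictly between the positions $e(i)$ and $e(i+1)$. For example, $\ta\tb$ has two embeddings into $\ta\tc\tc\tb\tc\tb$, with gaps $\tc\tc$ and $\tc\tc\tb\tc$. If the gap has to contain a $\tb$ and to have length between $3$ and $5$, only the second one remains. This paper is about the cost of combining these two kinds of requirement, a regular language and an interval of lengths.

\textbf{Motivation for Our Setting.} Each requirement alone can be handled in \emph{rectangular} time, that is, in time proportional to $|w|$ times the size of the constraints. Day, Kosche, Manea and Schmid~\cite[Theorem~3.1]{DKMS} showed that this remains true for the conjunction if the languages are given by deterministic finite automata (DFAs). They also proved that rectangular time is necessary under the orthogonal vectors hypothesis~\cite[Theorem~3.2]{DKMS}. Their algorithm uses the fact that the runs of a DFA on the suffixes of $w$ form a forest. Regular constraints, however, are commonly written as regular expressions or NFAs, and determinising them can be exponentially expensive. Whether the theorem extends to these representations is posed as an open problem in~\cite[Appendix~A.1]{DKMS}.

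\textbf{Related Work.} Length constraints alone give the variable length gap patterns of, e.\,g.,~\cite{BGVW}. Manea, Richardsen and Schmid~\cite{MRS} allow constraints between non-adjacent positions of $p$. This makes matching NP-hard, and they give a conditional cubic lower bound for instances with many nested constraints. In the same general setting, Amarilli, Manea, Ringleb and Schmid~\cite{AMRS} obtain rectangular time for regular expressions whose languages are \emph{left-convex} (if $uvu'$ and $v$ belong to the language, then so does $uv$).

For an arbitrary NFA or expression of size $m$ together with a length interval $[L,U]$, we are aware only of generic methods. Restarting the automaton at each position takes time $O(|w|m\min\{U+1,|w|\})$. Sliding window techniques (see~\cite{GJLS}) can be applied to transition matrices, at the price of a constant number of matrix operations per letter. The lower bounds inherited from the membership problem~\cite{BI,PS} are only rectangular. Membership for dense NFAs has recently become polynomially faster~\cite{Jin}, contrary to a hypothesis of~\cite{BGKL}.

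\textbf{Subsequences With Gap Constraints.} Following~\cite{DKMS}, an instance of \Match{} consists of strings $p,w$ and a tuple $\gc=(C_1,\ldots,C_{|p|-1})$ of languages. The question is whether some embedding of $p$ into $w$ has its $i$-th gap in $C_i$ for all $i$. A \emph{reg-len constraint} has the form $\{v\in\mathcal L(A)\mid L\le |v|\le U\}$, where $A$ is an automaton or a regular expression and $0\le L\le U\le\infty$. We define its \emph{rigidity} as
\[
\rho=\frac{U+1}{U-L+1},\qquad\text{and } \rho=1 \text{ if } U=\infty .
\]
A one-sided length bound has rigidity $1$, and an exact length $L$ has rigidity $L+1$.

\textbf{Our Contribution.} For NFAs, we answer the question of Day et al.\ in the negative and identify the correct running time. A gap whose NFA has size $m$ can be processed in time
\[
O\bigl(|w|\cdot m\cdot\min\{m,\rho\}\bigr)
\]
(Theorem~\ref{thm:upper}). Our main result is that the sum of these costs over all gaps is conditionally optimal, up to subpolynomial factors, for all feasible polynomial relations between $|w|$, $m$, $\rho$ and the number of gaps (Theorem~\ref{thm:lower}). In terms of the input size, the lower bound thus rises from quadratic for DFAs to cubic for NFAs. In terms of the number of states, which is the measure used in~\cite{DKMS}, the cost per letter rises from linear to quadratic. We match this bound as well, even for dense automata.

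The rectangular bound survives for bounded rigidity and for bounded ambiguity. In particular, Theorem~\ref{thm:upper} contains the algorithmic theorem of~\cite{DKMS} as a special case.

For regular expressions of size $m$ we obtain time $O(|w|m^{\omega-1})$ (Theorem~\ref{thm:regex}), so they are conditionally easier than NFAs of the same size. We do not prove this bound optimal under a standard hypothesis. We do show that an improvement would detect triangles in orthogonality graphs faster than by matrix multiplication. Full proofs of the three theorems are in the appendices.

\section{Preliminaries}

We write $[i,j]$ for the set of integers from $i$ to $j$, and $[j]=[1,j]$. Throughout, $n=|w|$. For $0\le j\le i\le n$, let $w(j,i]=w[j+1]\cdots w[i]$. As in~\cite{DKMS}, we work on a RAM with logarithmic word size and with an integer alphabet of size at most $n$.

\textbf{Automata and Constraints.} NFAs may have several initial states. They have no $\varepsilon$-transitions unless we call them $\varepsilon$-NFAs. The \emph{size} of an automaton is its number of states and transitions. Its \emph{width} is its number of states and $\varepsilon$-transitions plus the largest number of transitions carrying the same letter. The width is at most the size, and a DFA with $q$ states has width at most $2q$. The \emph{ambiguity} $\amb(A)$ of an NFA is the least $K\in\{1,2,\ldots,\infty\}$ such that every word has at most $K$ accepting runs. The NFA is \emph{unambiguous} if $\amb(A)=1$. Regular expressions use union, concatenation and star, and their size is the number of nodes of the binary parse tree.

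A constraint is a \emph{zero-gap} if its language is $\{\varepsilon\}$. We assume that some gap is non-zero, since otherwise \Match{} is ordinary string matching. By $\size(\gc)$ we denote the total size of the constraints, and by $\states(\gc)$ the total number of states of the automata for the non-zero gaps.

\textbf{Matrix Multiplication.} Let $\omega>2$ be any constant such that Boolean $N\times N$ matrices can be multiplied in time $O(N^\omega)$. One can take $\omega=2.372$~\cite{ADVXXZ}, and any $\omega>9/4$ by the recent preprint~\cite{OAImm}. The transitive closure of an $N$-vertex digraph can then be computed in time $O(N^\omega)$~\cite{Munro}. We also use the following result of Lotti and Romani~\cite{LR}: for every $\epsilon>0$ there is an integer $c\ge1$ such that an $N^c\times N$ matrix can be multiplied by an $N\times N$ matrix in time $O(N^{c+1+\epsilon})$. We apply it to Boolean matrices.

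\textbf{Hypotheses.} A \emph{nondeterministic branching program} is an acyclic digraph with a source and a sink whose edges may be labelled by literals. It is satisfiable if, under some assignment, there is a path from the source to the sink on which all labels are true. In the problem $h$-OV we are given $h$ sets of $N$ vectors from $\{0,1\}^d$. We ask whether one vector can be chosen from each set so that their coordinatewise product is zero. Our lower bound holds under \emph{either} of the following assumptions.
\begin{itemize}
\item \BP{} (cf.~\cite{AHVW}): for no $\epsilon>0$ can satisfiability of nondeterministic branching programs with $v$ variables and size $s$ be decided in time $O(2^{(1-\epsilon)v}\poly(s))$.
\item \hOV{} (the $h$-OV hypothesis for all $h$, see~\cite{VW}): for no $h\ge2$ and $\epsilon>0$ can $h$-OV be solved in time $O(N^{h-\epsilon}\poly(d))$.
\end{itemize}
Both follow from the assumption that CNF formulas of \emph{unbounded} width need time $2^{(1-o(1))v}$. The recent refutation of ETH and SETH~\cite{OAIeth} concerns bounded width (see also~\cite{KPSXZ}), and to our knowledge it leaves both hypotheses open. The hypothesis used in~\cite{DKMS} is the case $h=2$ of \hOV{}. We do not derive our bound from that case alone.

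\section{Matching With Nondeterministic Automata}\label{sec:nfa}

We first state the algorithms and then the lower bound that matches them.

\begin{theorem}\label{thm:upper}
Consider \Match{} with reg-len constraints given by NFAs. Let the $i$-th non-zero gap have rigidity $\rho_i$ and an NFA $A_i$ with $q_i$ states and width $m_i$.
\begin{enumerate}
\item[(1)] The problem can be solved in time
\[
O\Bigl(|w|\sum_i m_i\min\{q_i,\rho_i,\amb(A_i)\}+\size(\gc)\Bigr).
\]
\item[(2)] For every $\epsilon>0$ there is a constant $C$ such that it can be solved in time
\[
O\bigl(|w|\states(\gc)^{2+\epsilon}+\size(\gc)^C\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch (full proof in Appendix~\ref{app:upper})]
As in~\cite{DKMS}, we process the gaps from left to right, turning a set of possible starts of a gap into the set of its possible ends. Within a block of $U-L+1$ consecutive starts, only the first and the last start that reach a state matter. This gives the factor $\rho_i$.

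If the rigidity is large, we cut $w$ at the multiples of $L$. It then suffices to know which states at a cut can be reached from each start, and which of them lead to acceptance at each end. Three ways of computing these sets give the three remaining bounds.
\end{proof}

\begin{corollary}
\Match{} can be solved in time $O(|w|\size(\gc))$ if each constraint has bounded ambiguity or bounded rigidity. For DFAs, it can be solved in time $O(|w|\states(\gc)+\size(\gc))$.
\end{corollary}

Hence a hard instance needs a gap that is both ambiguous and rigid. The next theorem shows that such gaps do cost the full extra factor.

\begin{theorem}\label{thm:lower}
Fix $\kappa\ge0$ and $\mu,\lambda,\epsilon>0$ with $\kappa+\lambda\le1$. Consider the instances of \Match{} over a binary alphabet in which $|w|\le N$, there are at most $N^\kappa$ non-zero gaps, and each constraint has an NFA of size at most $N^\mu$ and rigidity at most $N^\lambda$. If these instances can be solved in time
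\[
O\bigl(N^{1+\kappa+\mu+\min\{\mu,\lambda\}-\epsilon}\bigr),
\]
then both \BP{} and \hOV{} fail.
\end{theorem}

Theorem~\ref{thm:upper}(1) achieves this running time with $\epsilon=0$. The condition $\kappa+\lambda\le1$ only says that the gaps fit into $w$. Indeed, $\rho_i\le L_i+1$, and an instance with $\sum_i(L_i+1)>|w|$ is trivially negative.

\begin{proof}[Proof Sketch (full proof in Appendix~\ref{app:lower})]
We split the variables of a branching program into four groups. The text lists the assignments to the first group, and the gaps list those to the second. The automaton must search over the other two groups, with values $x$ and $y$, although its states have room for only one of them.

Suppose that $x$ and $y$ are single numbers. The automaton keeps a register that is initialised to $x$. In each of $W$ rounds it guesses $y$ anew and adds the guess $y_r$ to the register. If the guesses agree, it can recover both $x$ and $y$ in every round. At the end it guesses a last value $y_*$ and subtracts $Wy_*$. The automaton has forgotten $x$ by now, but $x$ is encoded in the position where the gap starts. An exact length constraint can therefore force the register to return to $x$, which gives $\sum_r y_r=Wy_*$. A counter also checks that $\sum_r y_r^2=Wy_*^2$, and the two equations force all guesses to be equal. The saving arises when $x$ and $y$ are long vectors, because one counter then serves all coordinates.
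\end{proof}

The convexity argument is the one behind Behrend's progression-free sets~\cite{Behrend}, which were used to enforce consistency in reductions in, e.\,g.,~\cite{ALW}. To combine many gaps we adapt the three tracks from the reduction of~\cite{DKMS}.

\begin{corollary}\label{cor:lower}
Assume \BP{} or \hOV{}. Even over a binary alphabet and with a single non-zero gap, \Match{} with reg-len constraints given by NFAs cannot be solved
\begin{enumerate}
\item[(1)] in time $O(|w|^g\size(\gc)^{g'})$ with $g,g'\ge0$ and $g+g'<3$, or
\item[(2)] in time $O(|w|\size(\gc)^{2-\epsilon}+\size(\gc)^C)$ with $0<\epsilon\le 1\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $\kappa=0$ and $\lambda=1$. Take $\mu=1$ for~(1) and $\mu=1/C$ for~(2).
\end{proof}

Since $\states(\gc)\le\size(\gc)$, the exponent $2$ in Theorem~\ref{thm:upper}(2) is optimal too.

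\section{Matching With Regular Expressions}\label{sec:regex}

Regular expressions translate into $\varepsilon$-NFAs of linear size. These automata have small separators, which lets us go below the bound of Corollary~\ref{cor:lower}.

\begin{theorem}\label{thm:regex}
Let the $i$-th non-zero gap have rigidity $\rho_i$ and a regular expression of size $m_i$. Then \Match{} can be solved in time
\[
O\Bigl(|w|\sum_i m_i\min\{\rho_i,m_i^{\omega-2}\}+\size(\gc)\Bigr)\subseteq O\bigl(|w|\size(\gc)^{\omega-1}\bigr).
\]
\end{theorem}

\begin{proof}[Proof Sketch (full proof in Appendix~\ref{app:regex})]
We divide the parse tree and the text simultaneously, and merge the pieces by transitive closures. This computes the effect of $m$ consecutive letters on the automaton in time $O(m^\omega)$. The cuts used for Theorem~\ref{thm:upper} then take care of the length constraint.
\end{proof}

If $\omega$ can be taken arbitrarily close to $2$, this bound is rectangular up to a factor $\size(\gc)^\epsilon$. So any hypothesis that gives a polynomially larger lower bound also gives a superquadratic lower bound for matrix multiplication.

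Conversely, consider triangle detection in orthogonality graphs~\cite{AV}. Here we are given sets $X,Y,Z\subseteq\{0,1\}^d$ of $N$ vectors each, and ask for pairwise orthogonal $x\in X$, $y\in Y$ and $z\in Z$. For general $d=N^{o(1)}$ we know of no algorithm that is polynomially faster than matrix multiplication.

\begin{proposition}
If \Match{} with one reg-len constraint given by a regular expression can be solved in time $O((|w|+\size(\gc))^g)$ with $g\ge1$, then triangles in orthogonality graphs can be detected in time $O((Nd)^g)$.
\end{proposition}

\begin{proof}
Let $\Sigma=\{0,1,\#,\ta,\tb\}$. For a vector $v$, obtain the expression $R_v$ by replacing each $1$ of $v$ by $0$ and each $0$ of $v$ by $(0\cup1)$. It describes the vectors orthogonal to $v$. Put $w_X=\prod_{x\in X}\ta x\tb$, $w_Z=\prod_{z\in Z}\#zz$, $w=w_Xw_Zw_X$ and $p=\ta\tb$. The gap must have length exactly $|w_X|+|w_Z|+d$ and match
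\[
\Bigl(\bigcup_{y\in Y}R_y\,\Sigma^*\,\#\,R_y\Bigr)\Bigl(\bigcup_{z\in Z}z\,\Sigma^*\,R_z\Bigr).
\]
The gaps of this length are those that begin with some $x$ in the first copy of $w_X$ and end with the same $x$ in the second copy. Such a gap matches the expression exactly if some $y\in Y$ and $z\in Z$ satisfy $x\perp y$, $z\perp y$ and $x\perp z$. The instance has size $O(Nd)$.
\end{proof}

\appendix

\section{Proof Details Omitted From Section~\ref{sec:nfa}}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We may assume that $|p|\le n$ and that every lower bound $L$ is at most $n$. We replace each upper bound $U\ge n$ by $\infty$, which changes no answer and increases no rigidity. Before doing so, we identify the zero-gaps. A constraint is a zero-gap exactly if $L=0$, the empty word is accepted, and no non-empty word of length at most $U$ is accepted. Breadth-first search decides this in linear time. For each non-zero gap, we sort the transitions of its automaton $A$ by letter in time $O(n+\size(A))$.

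For a constraint $(A,L,U)$ and a set $S\subseteq[0,n]$, let
\[
\Step(S)=\{i\in[0,n]\mid \text{some } j\in S\cap[i-U,i-L] \text{ has } w(j,i]\in\mathcal L(A)\}.
\]
Split $p$ at its $k$ non-zero gaps into $p_0,\ldots,p_k$, and find the occurrences of each piece in time $O(n)$~\cite{KMP}. Let $S_0$ be the set of end positions of occurrences of $p_0$. With $\Step_t$ referring to the $t$-th non-zero gap, let
\[
S_t=\{i+|p_t| \mid i\in\Step_t(S_{t-1}) \text{ and } p_t \text{ occurs at position } i+1\}.
\]
By induction, $S_t$ is the set of end positions of the valid embeddings of $p_0\cdots p_t$. The instance is positive exactly if $S_k\ne\emptyset$. It remains to compute $\Step(S)$ for one automaton $A$ with $q$ states and width $m$.

\begin{lemma}\label{lem:rho}
For an $\varepsilon$-NFA, $\Step(S)$ can be computed in time $O(nm\rho)$.
\end{lemma}

\begin{proof}
Let $\Delta=U-L+1$. Divide $[0,n]$ into consecutive blocks of $\Delta$ positions, the last one possibly shorter. If $U=\infty$, there is just one block. For a block $B$ and a position $i$, let
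\[
Z_B(i)=\{j\in S\cap B\mid j\le i,\ w(j,i]\in\mathcal L(A)\}.
\]
The interval $J=[i-U,i-L]$ is at least as long as $B$, so $J\cap B$ is a prefix or a suffix of $B$, possibly empty. Hence $Z_B(i)$ meets $J$ exactly if its minimum or its maximum lies in $J$.

To find these extrema, let $i$ run from $\min B$ to $\min\{n,\max B+U\}$. For each state, maintain the least and the greatest $j\in S\cap B$ such that $w(j,i]$ leads from an initial state to it. An update propagates the values along the transitions labelled $w[i]$, enters $i$ at the initial states if $i\in S\cap B$, and then propagates along the $\varepsilon$-transitions. The last part is done in topological order, after contracting the $\varepsilon$-cycles once. Each update takes time $O(m)$.

If $U=\infty$, there are $O(n)$ updates. Otherwise there are $O(n/\Delta)$ blocks with at most $2(U+1)$ updates each.
\end{proof}

If $\rho\le2$, Lemma~\ref{lem:rho} gives all the claimed bounds, since an NFA has width $O(q^2)$. So assume that $\rho>2$, which implies $L\ge1$ and $U<2L$.

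The \emph{table} of $A$ on a word $v$ lists, for each prefix of $v$, the set of states from which this prefix leads to a final state. Let $A^R$ be obtained by reversing all transitions and exchanging the initial and the final states. Reversal preserves the number of states, the width and the ambiguity. The next lemma is a form of the usual splitting of a sliding window into a suffix part and a prefix part (cf.~\cite{GJLS}).

\begin{lemma}\label{lem:cut}
Let $A$ be an $\varepsilon$-NFA and $\rho>2$. Computing $\Step(S)$ reduces in time $O(nm)$ to computing tables of $A$ and $A^R$ on $O(n/L)$ non-empty words of length at most $2L$.
\end{lemma}

\begin{proof}
For each multiple $c\in[0,n]$ of $L$, we treat the starts in $S_c=S\cap[c-L+1,c]$. A gap of admissible length with such a start ends in $[c,c+U]$. A start that lies in no $S_c$ exceeds $n-L$ and can be ignored.

For $j\in S_c$, let $X_j$ be the set of states reached from an initial state by $w(j,c]$. For $c\le i\le\min\{n,c+U\}$, let $Y_i$ be the set of states from which $w(c,i]$ leads to a final state. One table of $A^R$ contains all the $X_j$, and one table of $A$ contains all the $Y_i$. A table on the empty word is computed directly in time $O(m)$.

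We have $w(j,i]\in\mathcal L(A)$ exactly if $X_j\cap Y_i\ne\emptyset$. For each state $s$, compute prefix counts for the set $\{j\in S_c\mid s\in X_j\}$. For each $i$ and each $s\in Y_i$, we can then test in constant time whether this set meets $[i-U,i-L]$. This costs $O(Lq)$ for each $c$.
\end{proof}

In the next lemma, the shared unions of part~(b) are borrowed from enumeration algorithms such as~\cite{ABJM}. Batching by letters, as in part~(c), is used for NFA membership in~\cite{BGKL,Jin}.

\begin{lemma}\label{lem:tables}
After linear-time preprocessing of an NFA $A$, its tables on non-empty words of total length $O(n)$ can be computed within each of the following bounds:
\begin{enumerate}
\item[(a)] $O(nmq)$;
\item[(b)] $O(n(m+q\amb(A)))$;
\item[(c)] $O(nq^{2+\epsilon}+\size(A)^C)$, for any $\epsilon>0$ and a constant $C$ depending on $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
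The preprocessing deletes all states that lie on no accepting run. We do this before applying Lemma~\ref{lem:cut}, and the tables refer to the remaining states.

(a) Simulate $A$ separately from each state.

(b) For a word $v$, we build an acyclic digraph with one leaf for each state, together with pointers $P_t(s)$ into it. The pointer $P_0(s)$ is the leaf $s$. For $t\ge1$ and a state $s'$, list the defined pointers $P_{t-1}(s)$ over all transitions $(s,v[t],s')$, keeping repetitions. If the list is empty, $P_t(s')$ is undefined. If it has one entry, $P_t(s')$ is that entry. Otherwise $P_t(s')$ is a new node with one edge to each entry. This takes time $O(m)$ per letter.

By induction on $t$, the paths from $P_t(s')$ to the leaf $s$ correspond bijectively to the runs from $s$ to $s'$ on $v(0,t]$. So the $t$-th entry of the table is found by traversing all paths from the pointers $P_t(s')$ with $s'$ final. Every inner node has at least two outgoing edges, so this takes time $O(q)$ plus a constant per path.

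Each state $s$ is reachable from an initial state. Prepending one fixed run to $s$ shows that at most $\amb(A)$ runs on $v(0,t]$ lead from $s$ to a final state. Thus we traverse at most $q\amb(A)$ paths for each $t$.

(c) Let $M_a$ be the Boolean transition matrix of the letter $a$. Cut each word into chunks of length $q$, the last one possibly shorter. Given an initial $q\times q$ matrix for each chunk, a \emph{pass} multiplies it from the right by the matrices of the chunk's letters, one at a time.

We perform a pass in $q$ rounds, for all chunks together. Let $c$ be the Lotti--Romani constant for $\epsilon$. In round $t$, group the chunks of length at least $t$ by their $t$-th letter $a$. If no transition carries $a$, the products are zero. Otherwise, stack the current matrices of the group in batches of $q^{c-1}$, pad the last batch with zeros, and multiply each batch by $M_a$ in time $O(q^{c+1+\epsilon})$. The full batches cost $O(nq^{2+\epsilon})$ in total. There are at most $q\size(A)$ padded batches, and their cost is polynomial in $\size(A)$.

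A first pass, starting from identity matrices, gives the transition matrix of each chunk. From these we compute, for each chunk, the transition matrix of the part of its word that precedes it. This takes $O(n/q)$ naive products, so time $O(nq^2)$. A second pass, starting from these matrices, gives the transition matrix of every prefix. Each table entry is read off in time $O(q^2)$.
\end{proof}

For Theorem~\ref{thm:upper}(1), run the algorithms from Lemma~\ref{lem:rho} and from Lemma~\ref{lem:tables}(a) and~(b) in lockstep until one finishes. In this way the ambiguity need not be known. For Theorem~\ref{thm:upper}(2), use Lemma~\ref{lem:tables}(c). Summing over the non-zero gaps completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\textbf{An intermediate problem.} An \emph{$h$-network} has $h$ variables with domain $[0,D-1]$ and a directed multigraph on the nodes $[W]$, where $D,W\ge2$. Each edge is labelled by an equation $V=v$, for a variable $V$ and a value $v$. The edges are given as a table of $hDW^2$ bits. An assignment is a \emph{solution} if there is a path from node $1$ to node $W$ on which all labels are true. Below, $h$ is a constant, and constants in $O$-notation may depend on it. As $W\ge2$, the notation $W^{O(1)}$ absorbs constant factors.

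\begin{lemma}\label{lem:net}
If, for some $h\ge2$, the existence of a solution to an $h$-network can be decided in time $D^{h-1}W^{O(1)}$, then \BP{} and \hOV{} both fail.
\end{lemma}

\begin{proof}
Given a branching program with $v$ Boolean variables, group them into $h$ variables with domain size $D=2^{\lceil v/h\rceil}$. Replace an edge labelled by a literal by parallel edges, one for each value of the literal's group that makes it true. Replace an unlabelled edge by parallel edges for all values of the first group. Solutions are then the satisfying assignments, and $D^{h-1}=O(2^{(1-1/h)v})$.

Given an instance of $h$-OV, let $D=N$ and $W=d+1$. The variable $V_i$ selects a vector from the $i$-th set. There is an edge from $t$ to $t+1$ labelled $V_i=v$ if vector $v$ of this set is zero in coordinate $t$. Solutions are then the choices with product zero.
\end{proof}

Fix integers $H\ge1$, $\alpha\ge\beta\ge1$ and $\gamma\ge0$ with $\beta+\gamma\le H$, and let $h=H+\gamma+\alpha+\beta$. Given an $h$-network, divide its variables into $H$ \emph{text variables}, $\gamma$ \emph{gap variables}, and variables $X_1,\ldots,X_\alpha$ and $Y_1,\ldots,Y_\beta$. Let $R=D^\beta$ and $K=D^\gamma$. Number the assignments to the gap variables by $e\in[K]$. For $x\in[0,D-1]^\alpha$, let $\langle x\rangle\in[0,R-1]$ be the number with base-$D$ digits $x_1,\ldots,x_\beta$.

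\medskip
\textbf{The text gadgets.} For an assignment $\theta$ to the text variables, let $E_\theta\in\{0,1\}^{W^2}$ have one bit for each pair $(u,u')$ of nodes. This bit is $1$ exactly if some edge from $u$ to $u'$ has a label on a text variable that is true under $\theta$. The \emph{block} of $\theta$ is
\[
B_\theta=(0^\alpha E_\theta)^W\,0^\alpha ,
\]
and its length is $\Lambda=W(\alpha+W^2)+\alpha$. We call the $r$-th factor $0^\alpha E_\theta$ \emph{round} $r$.

Partition the $D^H$ assignments $\theta$ into groups of size $R$. A group $\theta_1,\ldots,\theta_R$ gives the \emph{real segment}
\[
\ta^R\ \$\ \#B_{\theta_1}\#B_{\theta_2}\cdots\#B_{\theta_R}\#\ \$\ \tb^R .
\]
Its \emph{body}, the part between the two symbols $\$$, has length $\ell=R(\Lambda+1)+1$. We also use two \emph{dummy segments} of the same form, with bodies $\tc^\ell$ and $\td^\ell$. The text will be a concatenation of segments. Let $L=\ell+R+1$. A \emph{window} is an occurrence of a factor of length $L$ that is preceded by $\ta$ and followed by $\tb$.

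\medskip
\textbf{The automata.} For $e\in[K]$ we define an NFA $A_e$. Its \emph{working states} are the tuples $(\tau,z,\sigma,u)$ with
\[
\tau\in[0,\Lambda],\qquad z\in[0,(W+1)D]^\alpha,\qquad \sigma\in[0,\alpha WD^2],\qquad u\in[W].
\]
A transition between working states reads $0$ or $1$ and increases $\tau$ by one. Its other effects depend on the role of position $\tau+1$ in a block, as listed below. A \emph{guess for $i$} is any $y\in[0,D-1]$ if $i\le\beta$, and it is $y=0$ if $i>\beta$. Components that are not mentioned stay unchanged, and transitions that would leave the stated ranges are omitted.
\begin{enumerate}
\item[(i)] \emph{The $i$-th of the $\alpha$ leading zeros of round $r$.} Make a guess $y$ for $i$. Either stay at $u$ or follow one edge out of $u$. The edge must be labelled $X_i=z_i-(r-1)y$, or $Y_i=y$ (if $i\le\beta$), or by an equation on a gap variable that is true under $e$. Then add $y$ to $z_i$ and $y^2$ to $\sigma$.
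\item[(ii)] \emph{The bit for a pair $(u_1,u_2)$ in some round.} Stay at $u$. If $u=u_1$ and the letter read is $1$, moving to $u_2$ is also allowed.
\item[(iii)] \emph{The $i$-th of the $\alpha$ zeros after the last round.} Make a guess $y$ for $i$. Subtract $Wy$ from $z_i$ and $Wy^2$ from $\sigma$.
\end{enumerate}
In addition, $A_e$ has states $I_j,P_j,P'_j,F_j$ for $j\in[0,R-1]$. The only initial state is $I_0$, and the only final state is $F_{R-1}$. The states $P_j$ and $P'_j$ have loops for $0$, $1$ and $\#$. The remaining transitions are
\[
I_j\xrightarrow{\ta}I_{j+1},\qquad I_j\xrightarrow{\$}P_j,\qquad P'_j\xrightarrow{\$}F_j,\qquad F_j\xrightarrow{\tb}F_{j+1}
\]
whenever the indices are in range, and, for all $x\in[0,D-1]^\alpha$,
\[
P_{\langle x\rangle}\xrightarrow{\#}(0,x,0,1),\qquad (\Lambda,x,0,W)\xrightarrow{\#}P'_{\langle x\rangle}.
\]
There are $D^{\alpha+2}W^{O(1)}$ working states, each with $O(DW)$ outgoing transitions. So $A_e$ has size at most $D^{\alpha+3}W^{O(1)}$ and can be built within this time.

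\begin{lemma}\label{lem:window}
A window accepted by $A_e$ lies inside one real segment, together with its two neighbouring letters. The automaton accepts some window of a given real segment exactly if the network has a solution that extends $e$ and one of the assignments $\theta$ of this segment.
\end{lemma}

\begin{proof}
An accepting run through $P_j$ and $P'_{j'}$ reads a word $\ta^j\,\$\,v\,\$\,\tb^{R-1-j'}$ with $v\in\{0,1,\#\}^+$. If this word is a window, then $v$ is the body of a real segment. The neighbouring $\ta$ and $\tb$ belong to the same segment, because every segment begins with $\ta$ and ends with $\tb$. This proves the first claim.

The word has length $L+j-j'$, so for a window we have $j=j'$. The working states on the run read exactly one block $B_\theta$. Let $x$ and $x'$ be the first and the last value of $z$. From $\langle x\rangle=j=j'=\langle x'\rangle$ we get $x_i=x'_i$ for $i\le\beta$. The other coordinates never change, so $x=x'$.

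Let $y_{r,i}$ be the guess for $i$ in round $r$, and let $y_i$ be the guess for $i$ in~(iii). Both $z$ and $\sigma$ return to their initial values, so
\[
\sum_{r=1}^W y_{r,i}=Wy_i\quad\text{for each } i,\qquad\qquad \sum_{r,i}y_{r,i}^2=W\sum_i y_i^2 .
\]
It follows that
\[
\sum_{r,i}(y_{r,i}-y_i)^2=\sum_{r,i}y_{r,i}^2-2\sum_i y_i\sum_r y_{r,i}+W\sum_i y_i^2=0 .
\]
Hence $y_{r,i}=y_i$ for all $r$ and $i$, and the value $z_i-(r-1)y$ in~(i) is always $x_i$. Every edge followed by the run is therefore true under the single assignment given by $\theta$, $e$, $X_i=x_i$ and $Y_i=y_i$. These edges lead from node $1$ to node $W$, so this assignment is a solution.

Conversely, take a solution $(\theta,e,x,y)$ and a simple path that witnesses it. The path has fewer than $W$ edges. Let $j=\langle x\rangle$, and let $v$ be the body of the segment. Since $0\le j\le R-1$, the factor $\ta^j\,\$\,v\,\$\,\tb^{R-1-j}$ is a window. On this window, let the automaton enter $(0,x,0,1)$ just before $B_\theta$, always guess $y_i$ for $i\le\beta$, and follow the $r$-th edge of the path in round $r$. All components stay in range, and the block ends in the state $(\Lambda,x,0,W)$. The run then continues through $P'_j$ and $F_j$ to $F_{R-1}$.
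\end{proof}

\textbf{Combining the gaps.} If $\gamma=0$, let $w$ be the concatenation of the real segments and let $p=\ta\tb$. The gap is constrained by $A_1$ and the exact length $L$. By Lemma~\ref{lem:window}, this instance is positive exactly if the network has a solution.

Now let $\gamma>0$. List the real segments, and add $K$ further copies of one of them at each end of the list. Replace each entry by a \emph{triple}, consisting of the $\tc$-dummy, the entry itself and the $\td$-dummy. Let $w$ be the concatenation of the triples. If the segments are numbered from $0$, then the $\tc$-dummies, the real segments and the $\td$-dummies have residues $0$, $1$ and $2$ modulo $3$, respectively.

Let $p=(\ta\tb)^{K+2}$, with the copies of $\ta\tb$ numbered $0,\ldots,K+1$. Put $G_{\tc}=\ta^*\$\tc^*\$\tb^*$ and $G_{\td}=\ta^*\$\td^*\$\tb^*$. The gap inside copy $e$ must have length exactly $L$ and belong to
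\[
G_{\tc}\ \text{ if } e=0,\qquad G_{\tc}\cup\mathcal L(A_e)\cup G_{\td}\ \text{ if } e\in[K],\qquad G_{\td}\ \text{ if } e=K+1 .
\]
A gap between two copies has no length restriction, but must contain exactly four or exactly six symbols $\$$. A DFA of constant size checks this.

In a valid embedding, each copy of $\ta\tb$ lies in one segment, and the segment number increases by $3$ or $4$ from one copy to the next. Its residue starts at $0$, ends at $2$, and advances by at most one at each step. So some copy $e\in[K]$ lies in a real segment. Its gap is accepted by $A_e$, and Lemma~\ref{lem:window} yields a solution.

Conversely, suppose that there is a solution. Then some $A_e$ accepts a window in a triple $t$ that has at least $K$ triples on either side. Embed copy $e$ around this window. Embed each other copy $i$ in triple $t+i-e$, using the $\tc$-dummy if $i<e$ and the $\td$-dummy if $i>e$. In a dummy, use the first $\ta$ and the first $\tb$, which enclose exactly $L$ letters. All constraints are satisfied.

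\medskip
\textbf{The binary alphabet.} We have used eight letters. Encode the $g$-th letter by $110^g10^{9-g}$, a word of length $12$. In a concatenation of codewords, the factor $11$ occurs only at the start of a codeword. Encode $w$ and $p$, and put zero-gaps inside the codewords of $p$. These codewords can then only be matched to whole codewords of $w$. Replace each transition by a path that spells its codeword, and replace $L$ by $12L$. This gives an equivalent binary instance whose parameters are larger by constant factors.

\medskip
\textbf{The parameters.} Each segment has length at most $D^\beta W^{O(1)}$. There are $O(D^{H-\beta}+D^\gamma)$ segments, and $\beta+\gamma\le H$. So the instance has
\begin{itemize}
\item a text of length at most $D^HW^{O(1)}$,
\item one non-zero gap if $\gamma=0$, and $2D^\gamma+3$ non-zero gaps otherwise,
\item automata of size at most $D^{\alpha+3}W^{O(1)}$, and rigidities at most $D^\beta W^{O(1)}$.
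\end{itemize}
Given $\kappa,\mu,\lambda,\epsilon$ as in the theorem, set
\[
\gamma=\lfloor\kappa H\rfloor,\qquad \alpha=\lfloor\mu H\rfloor-3,\qquad \beta=\min\{\alpha,\lfloor\lambda H\rfloor\},
\]
where the constant $H\ge\max\{4,10/\epsilon\}$ is large enough that $\beta\ge1$. We have $\beta+\gamma\le H$ because $\kappa+\lambda\le1$. For a sufficiently large constant $c$, the instance satisfies all the bounds of the theorem with $N=D^HW^c$.

Let $\eta=1+\kappa+\mu+\min\{\mu,\lambda\}$. Then $h=H+\gamma+\alpha+\beta\ge \eta H-9$. The assumed algorithm therefore solves the instance in time
\[
O(N^{\eta-\epsilon})\le D^{\eta H-10}\,W^{O(1)}\le D^{h-1}W^{O(1)} .
\]
Constructing the instance takes time $(D^H+D^{\gamma+\alpha+3})W^{O(1)}$, which is within the same bound because $\alpha\ge1$ and $H\ge4$. Lemma~\ref{lem:net} completes the proof.\qed

\section{Proof Details Omitted From Section~\ref{sec:regex}}\label{app:regex}

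We prove Theorem~\ref{thm:regex}. The method is nested dissection~\cite{LRT}, applied to the product of the automaton and the text. Decompositions of the same automaton underlie the logarithmic speed-ups for regular expression matching~\cite{Myers,BG}.

Let $A$ be the Thompson automaton~\cite{Thompson} of an expression of size $m$. It is an $\varepsilon$-NFA with two states for each node of the parse tree. Each transition is \emph{owned} by one node. A node owns $O(1)$ transitions, and these join states of the node and of its children. The initial and the final state are the two states of the root. We use no other property, so everything below also applies to $A^R$.

Give the root an extra edge that leads out of the tree. Every node still has degree at most three. A \emph{cluster} is a connected set of nodes with at most three \emph{boundary edges}, that is, edges with exactly one end in the set. The \emph{states of a cluster} are those of its nodes and of their children. Its \emph{ports} are the states of the lower ends of its boundary edges, so there are at most six. A state that belongs to two disjoint clusters is a port of both.

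\begin{lemma}\label{lem:split}
A cluster with $N\ge2$ nodes can be partitioned in linear time into at most seven clusters with at most $N/2$ nodes each.
\end{lemma}

\begin{proof}
Let $u$ be a centroid of the cluster. If there are three boundary edges, let $u'$ be the median of their inner ends, that is, the node lying on all three paths between them. Otherwise let $u'=u$. The parts are $\{u\}$, $\{u'\}$ and the at most five components left after deleting these nodes. Each part has at most $N/2$ nodes.

If there were three boundary edges, each component keeps at most one of them and gains at most two. Otherwise it keeps at most two and gains at most one.
\end{proof}

For a word $v$ of length $\ell$, let $G_v$ be the digraph whose vertices are the pairs $(t,s)$ with $t\in[0,\ell]$ and $s$ a state. An $\varepsilon$-transition from $s$ to $s'$ gives the edges $(t,s)\to(t,s')$. A transition from $s$ to $s'$ labelled $v[t]$ gives the edge $(t-1,s)\to(t,s')$. We call $(t,s)$ a \emph{root vertex} if $s$ is a state of the root.

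\begin{lemma}\label{lem:dissect}
After preprocessing the expression in time $O(m\log m)$, the following can be computed for any word $v$ of length $1\le\ell\le3m$:
\begin{enumerate}
\item[(a)] in time $O(m^\omega)$, the reachability relation of $G_v$ restricted to the root vertices and the vertices $(0,s)$ and $(\ell,s)$;
\item[(b)] in time $O(m\ell^{\omega-1})$, its restriction to the root vertices alone.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{levels} are the powers of two $b$, up to the first one that is at least $3m$. For each level we partition the tree into clusters with at most $b$ nodes. At the top level, the whole tree is one cluster. To pass from level $2b$ to level $b$, apply Lemma~\ref{lem:split} to the at most $m/b$ clusters that have more than $b$ nodes. Level $b$ then has at most $1+12m/b=O(m/b)$ clusters. Computing these partitions is the preprocessing.

The \emph{intervals} of level $b$ are $[tb,\min\{(t+1)b,\ell\}]$ for the integers $t\ge0$ with $tb<\ell$. A \emph{cell} is a pair of a cluster and an interval of the same level. Its graph has the vertices $(t,s)$ with $t$ in the interval and $s$ a state of the cluster. Its edges are the edges between these vertices that come from transitions owned by nodes of the cluster. A vertex $(t,s)$ is a \emph{terminal} of the cell if $t$ is an end of the interval or $s$ is a port. Level $b$ has $O((m/b)\lceil\ell/b\rceil)$ cells, each with $O(b)$ terminals.

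For every cell, we compute reachability between its terminals inside its graph. At level $1$ the graphs have constant size. The graph of a cell of level $2b$ is the union of the graphs of at most $14$ cells of level $b$. A vertex shared by two of these small cells is a terminal of both, because their clusters or their intervals differ. Moreover, each terminal of the large cell is a terminal of some small cell, and hence of every small cell that contains it. So a path between terminals of the large cell splits into paths that each join two terminals inside one small cell. One transitive closure on $O(b)$ vertices thus handles the large cell. Since $\omega>2$, the total time is
\[
\sum_b O\bigl((m/b)\lceil\ell/b\rceil\,b^\omega\bigr)=O(m^\omega).
\]
The single cell of the top level gives~(a).

For~(b), let $b_0$ be the first level with $b_0\ge\ell$. The levels up to $b_0$ cost $\sum_{b\le b_0}O(m\ell b^{\omega-2})=O(m\ell^{\omega-1})$. From level $b_0$ on there is only one interval, so cells share only vertices whose state is a port. It is then enough to keep these $O(\ell)$ vertices as terminals. The remaining levels cost $\sum_{b>b_0}O((m/b)\ell^\omega)=O(m\ell^{\omega-1})$.
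\end{proof}

As in Appendix~\ref{app:upper}, it suffices to compute $\Step(S)$. Lemma~\ref{lem:rho} does so in time $O(nm\rho)$. It remains to achieve time $O(nm^{\omega-1})$ when $\rho>2$. In this case $1\le L\le n$ and $U<2L$.

Suppose first that $L<m$. Every gap of admissible length lies in one of the $O(n/L)$ factors $w(c,\min\{n,c+3L\}]$, where $c<n$ is a multiple of $L$. For each of them, Lemma~\ref{lem:dissect}(b) tells us which of its own factors are accepted, and we inspect the $O(L^2)$ pairs of a start and an end. The total time is $O(nmL^{\omega-2})\subseteq O(nm^{\omega-1})$.

Now suppose that $L\ge m$. Apply Lemma~\ref{lem:cut}, and cut the resulting words into chunks of length $m$, the last chunk of each word possibly being shorter. There are $O(n/m)$ chunks in total. For each chunk, Lemma~\ref{lem:dissect}(a) gives its transition matrix and its table. We view the table as a matrix with one column for each prefix. Going through a word from left to right, we maintain the product of the transition matrices of the earlier chunks. Multiplying this product by the table of the current chunk gives the next entries of the table of the word. Each chunk costs $O(m^\omega)$, so the total time is again $O(nm^{\omega-1})$.\qed

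\begin{thebibliography}{99}\small

\bibitem{AHVW} A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. \emph{STOC}, 2016.

\bibitem{ALW} A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. \emph{ESA}, 2014.

\bibitem{ADVXXZ} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA}, 2025.

\bibitem{AV} J. Alman, V. Vassilevska Williams. OV graphs are (probably) hard instances. \emph{ITCS}, 2020.

\bibitem{ABJM} A. Amarilli, P. Bourhis, L. Jachiet, S. Mengel. A circuit-based approach to efficient enumeration. \emph{ICALP}, 2017.

\bibitem{AMRS} A. Amarilli, F. Manea, T. Ringleb, M. L. Schmid. Tractable gap-constraint languages for complex event recognition. \emph{Proc. ACM Manag. Data} 4(5), 2026. arXiv:2606.18878.

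\bibitem{BI} A. Backurs, P. Indyk. Which regular expression patterns are hard to match? \emph{FOCS}, 2016.

\bibitem{Behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{BG} P. Bille, I. L. G{\o}rtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.

\bibitem{BGVW} P. Bille, I. L. G{\o}rtz, H. W. Vildh{\o}j, D. K. Wind. String matching with variable length gaps. \emph{Theor. Comput. Sci.} 443, 2012.

\bibitem{BGKL} K. Bringmann, A. Gr{\o}nlund, M. K\"unnemann, K. G. Larsen. The NFA acceptance hypothesis: non-combinatorial and dynamic lower bounds. \emph{TheoretiCS} 3, 2024.

\bibitem{DKMS} J. D. Day, M. Kosche, F. Manea, M. L. Schmid. Subsequences with gap constraints: complexity bounds for matching and analysis problems. \emph{ISAAC}, 2022. Numbering as in arXiv:2206.13896.

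\bibitem{GJLS} M. Ganardi, L. Jachiet, M. Lohrey, T. Schwentick. Low-latency sliding window algorithms for formal languages. \emph{FSTTCS}, 2022.

\bibitem{Jin} C. Jin. A note on NFA acceptance. arXiv:2612.28350, 2026.

\bibitem{KMP} D. E. Knuth, J. H. Morris, V. R. Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.} 6, 1977.

\bibitem{KPSXZ} M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{LRT} R. J. Lipton, D. J. Rose, R. E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16, 1979.

\bibitem{LR} G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theor. Comput. Sci.} 23, 1983.

\bibitem{MRS} F. Manea, J. Richardsen, M. L. Schmid. Subsequences with generalised gap constraints: upper and lower complexity bounds. \emph{CPM}, 2024. arXiv:2404.10497.

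\bibitem{Munro} I. Munro. Efficient determination of the transitive closure of a directed graph. \emph{Inf. Process. Lett.} 1, 1971.

\bibitem{Myers} G. Myers. A four Russians algorithm for regular expression pattern matching. \emph{J. ACM} 39, 1992.

\bibitem{OAImm} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{OAIeth} OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{PS} A. Potechin, J. Shallit. Lengths of words accepted by nondeterministic finite automata. \emph{Inf. Process. Lett.} 162, 2020.

\bibitem{Thompson} K. Thompson. Regular expression search algorithm. \emph{Commun. ACM} 11, 1968.

\bibitem{VW} V. Vassilevska Williams. On some fine-grained questions in algorithms and complexity. \emph{Proc. ICM}, 2018.

\end{thebibliography}

\end{document}
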